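\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\title{LHC determination of the SUSY mass scale for arbitrary production
dynamics and unknown decay chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We derive an exact formula for the mass of pair produced squarks or gluinos
in terms of three averages of transverse momenta. It uses one massless decay
product of each sparticle and the transverse momentum of the pair. It involves
no endpoint and holds for any production mechanism, LSP mass, decay chains and
branching ratios. We bound its statistical error. We also derive sum rules that
keep the mass determination exact under angular cuts for any decay, and under
cuts on energies as well for two-body decays.
\end{abstract}
\bigskip

If an excess of $jets + E_T^{miss}$ events is found at the LHC, the first
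question will be the mass of the new particles. In Ref.~\cite{HP} it was
proposed to read this mass from the peak of the distribution of
\begin{equation}
M_{eff}=E_T^{miss}+p_{T,1}+p_{T,2}+p_{T,3}+p_{T,4}.
\end{equation}
This works in the SUGRA-MSSM model. Bityukov and Krasnikov \cite{BK} found by
simulation that for nonuniversal masses the peak depends nonlinearly on the
squark, gluino and LSP masses, so that the sparticle mass is hard to extract
from it. The reason is seen in the decay $\tilde q\to q\tilde\chi^0_1$, with
squark mass $M$ and LSP mass $m$. If the squark pair has no transverse momentum,
every visible momentum equals $(M^2-m^2)/2M$ times a function of the squark
velocities and the decay angles. Only this combination of masses can then be
measured without a model of the production. In Ref.~\cite{Tov} it was
calibrated against variables of the type $M_{eff}$ by simulation, with an
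intrinsic spread of about 13 percent in the MSSM.

Many other methods have appeared since; see the review \cite{Rev}. Those that
need neither a production model nor a long decay chain are mainly of two kinds.
The first kind uses the shift of kinematic boundaries when the pair recoils
against other jets \cite{kink,KKMP,MP,CKZ}. It gives both $M$ and $m$, but only
from the events near a boundary. In Ref.~\cite{CKZ} the error of such a method
was found to fall more slowly than $1/\sqrt N$ with the number $N$ of events.
The second kind uses the bulk of an energy distribution, through its peak
\cite{AFK} or through weight functions \cite{KSSY}. Here the decay must be
two-body or its rest frame spectrum must be known from theory. For a two-body
decay one again obtains only $(M^2-m^2)/2M$, and the underlying identities are
broken by cuts on the decay products.

In this paper we determine $M$ itself from the bulk of the events, with both
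the production and the decay left unknown. For two-body decays we determine $M$
and $m$ exactly from the events that pass the cuts. To our knowledge neither
result has been obtained before. The closest work is that of Matchev and Park
\cite{MP}. We use their choice of axes, and our Eq.~(\ref{prod}) extends their
two-body distribution of the variable $M_{CT\perp}$ to an arbitrary decay. Our
Eq.~(\ref{slope}) is the averaged form of the recoil relation used in searches
for compressed spectra \cite{ISR}. All results are analytic, and no simulation
has been made.

We consider the production of two narrow particles of the same mass $M$, the
parents, together with any recoil system. The joint distribution of their
four-velocities $u_1,u_2$ is arbitrary, apart from the bound set by the collider
energy. The transverse momentum of the pair is measured as minus that of the
recoil system. We denote its magnitude by $P$ and use events with $P>0$. In each
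event the $x$ axis is taken along this momentum and the $y$ axis is the other
transverse direction, so that
\begin{equation}
u_{1x}+u_{2x}=P/M\equiv U,\qquad u_{1y}=-u_{2y}\equiv\sinh\rho .
\label{cons}
\end{equation}
Any selection on the recoil system is allowed, since it only changes the
distribution of $u_1,u_2$.

From each decay we take one massless particle, which we call the tag. Its
momentum is $p_i$, with transverse components $x_i,y_i$ and pseudorapidity
$\eta_i$. We make one assumption about the decays:

\begin{quote}
For a fixed production configuration the two tags are independent. Each is
isotropic in the rest frame of its parent, and its energy $E_i>0$ in that frame
has a distribution $F$ which is the same for both parents and for all production
configurations.
\end{quote}
The distribution $F$ is unknown. It may be a mixture of any decay chains with
any number of invisible particles. We write $\mu_n=\av{E^n}$ and
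$\varepsilon=\mu_1$. Since $E\le M/2$, all these moments exist.

For squarks isotropy and independence follow from their zero spin, and CP
invariance makes $F$ the same for squark and antisquark. The assumption also
holds for gluinos, whatever their spin correlations, if CP is conserved and the
tag is chosen without regard to charge. Indeed, by rotational invariance the
decay matrix for a tag of direction $\vec n$ is
$c_0(E)+c_1(E)\,\vec\sigma\cdot\vec n$. CP takes a Majorana particle at rest
into itself with the same spin and reverses $\vec n$, so $c_1=0$. Examples of
tags are the two quarks in $\tilde q\tilde q\to qq\tilde\chi^0_1\tilde\chi^0_1$,
the two $b$ quarks in stop or sbottom cascades with one $b$ per chain
(neglecting $m_b$), and the two photons in gauge mediated cascades.

We have obtained the following four results.

\begin{itemize}

\item
A. {\em Any decay, full acceptance for the tags.} Let $\av{\dots}_+$ be the
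average over the events with $y_1y_2>0$. Then
\begin{equation}
\boxed{\;M=2\sqrt{\av{y_1y_2}_+}\;\frac{\av{P^2}}{\av{P\,(x_1+x_2)}}\;}
\label{main}
\end{equation}
The spectrum $F$ is determined as well, by
$\mu_n=(n+1)\av{(y_1y_2)^n}_+^{1/2}$.

\item
B. {\em Statistical error.} Put $\lambda=4\mu_2/3\varepsilon^2$, and let $f>0$
be the fraction of events with $y_1y_2>0$. If Eq.~(\ref{main}) is evaluated on
$N$ signal events, the result is asymptotically normal about $M$, and its
asymptotic standard deviation $\delta M$ obeys
\begin{equation}
N\Big(\frac{\delta M}{M}\Big)^2\le\frac{\lambda^2-1}{4f}
+\frac{\av{U^2[(\lambda-1)(u_{1x}^2+u_{2x}^2)+\lambda/2]}}{\av{U^2}^2}.
\label{err}
\end{equation}

\item
C. {\em Two-body decay into the tag and the LSP, with cuts.} The sum rules
(\ref{sr}) hold for any smooth weight supported inside the acceptance, whatever
the cuts on $p_1,p_2$ and $P$. They give $M$ and $m$ in the closed form
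(\ref{twobody}). For the usual cuts on $p_T$, $|\eta|$, $E_T^{miss}$ and
$M_{eff}$ we give a weight for which the denominators cannot vanish, provided
that it is nonzero on part of the signal.

\item
D. {\em Any decay, with cuts on the directions of the tags.} The mass $M$ is
given exactly by Eq.~(\ref{anydecay}).

\end{itemize}

We start with the result A. Fix $u_1,u_2$ and consider one tag, with energy $E$
and direction $\vec n$ in the rest frame of its parent. Its laboratory components
are
\begin{equation}
x=E(u_x+\vec a\cdot\vec n),\qquad y=E(u_y+\vec b\cdot\vec n).
\label{xy}
\end{equation}
Here $\vec a,\vec b$ are the spatial parts, in that frame, of the unit
four-vectors along the $x$ and $y$ axes. Invariance of their scalar products
gives
\begin{equation}
\vec a^{\,2}=1+u_x^2,\qquad \vec b^{\,2}=1+u_y^2,\qquad
\vec a\cdot\vec b=u_xu_y .
\label{ab}
\end{equation}
The mean of $x$ is $\varepsilon u_x$. By Eq.~(\ref{cons}) the mean of $x_1+x_2$
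at fixed $u_1,u_2$ is therefore $\varepsilon P/M$, and
\begin{equation}
\av{P\,(x_1+x_2)}=\frac{\varepsilon}{M}\av{P^2}.
\label{slope}
\end{equation}

It remains to measure $\varepsilon$. The projection of an isotropic unit vector
on an axis is uniform on $[-1,1]$, and $|\vec b|=\cosh\rho$ for both parents.
So at fixed $E_1,E_2$
\begin{equation}
y_1\ \text{is uniform on}\ [-E_1e^{-\rho},E_1e^{\rho}],\qquad
y_2\ \text{is uniform on}\ [-E_2e^{\rho},E_2e^{-\rho}].
\end{equation}
Both are positive with probability $1/(4\cosh^2\rho)$, which does not depend on
$E_1,E_2$. In that case $y_1=E_1\xi_1e^{\rho}$ and $y_2=E_2\xi_2e^{-\rho}$, where
$\xi_1,\xi_2$ are independent and uniform on $[0,1]$. Both are negative with the
same probability, and then $y_1=-E_1\xi_1e^{-\rho}$ and
$y_2=-E_2\xi_2e^{\rho}$. In either case $\rho$ cancels in the product. Hence
\begin{equation}
f=\Big\langle\frac{1}{2\cosh^2\rho}\Big\rangle>0,\qquad
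y_1y_2=E_1E_2\,\xi_1\xi_2\quad\text{for}\ y_1y_2>0 ,
\label{prod}
\end{equation}
where the four factors are independent of each other and of $u_1,u_2$. It
follows that
\begin{equation}
\av{(y_1y_2)^n}_+=\frac{\mu_n^2}{(n+1)^2}.
\label{mom}
\end{equation}
A distribution on a bounded interval is fixed by its moments, so
Eq.~(\ref{mom}) determines $F$. For $n=1$ it gives
$\varepsilon=2\av{y_1y_2}_+^{1/2}$, which together with Eq.~(\ref{slope}) proves
Eq.~(\ref{main}).

The condition $P>0$ cannot be dropped. At $P=0$, two-body decays with different
$M$ but the same $(M^2-m^2)/2M$ and the same velocities give identical visible
momenta. Note also that we may multiply each tag momentum by a bounded positive
random factor. If these factors are identically distributed and independent of
each other and of the kinematics, only $F$ changes. Equation~(\ref{main}) is
thus unaffected by the energy scale of the tags, by a constant relative energy
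resolution, and by scale independent collinear fragmentation. Each of these
effects moves or smears an endpoint. The scale of $M$ is set by $P$ alone.

To prove the result B, put $s=y_1y_2$ and $\bar s=\varepsilon^2/4$. The
estimate of $M$ is a smooth function of sample means of bounded variables. By
the central limit theorem its relative deviation is, to leading order, the
sample mean of $I_1-I_2$, where
\begin{equation}
I_1=\frac{\theta(s)\,(s-\bar s)}{2f\bar s},\qquad
I_2=\frac{U\,(x_1+x_2-\varepsilon U)}{\varepsilon\av{U^2}} .
\end{equation}
Both have zero mean at fixed $u_1,u_2$. Equation~(\ref{mom}) gives
$\av{s^2}_+=\lambda^2\bar s^{\,2}$, so $\av{I_1^2}$ is the first term in
Eq.~(\ref{err}). By Eqs.~(\ref{xy}) and (\ref{ab}) the variance of $x$ at fixed
$u$ is
\begin{equation}
\mu_2\Big(u_x^2+\frac{1+u_x^2}{3}\Big)-\varepsilon^2u_x^2
=\varepsilon^2\Big[(\lambda-1)u_x^2+\frac{\lambda}{4}\Big],
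\end{equation}
so $\av{I_2^2}$ is the second term. It is now enough to show that
$\av{I_1I_2}\ge0$.

At fixed $\vec b\cdot\vec n$ the mean of $\vec a\cdot\vec n$ is
$(\vec a\cdot\vec b)(\vec b\cdot\vec n)/\vec b^{\,2}$. The mean of $x$ at fixed
$u,E,y$ is therefore $u_x(E+u_yy)/(1+u_y^2)$. We average this over the two
equally probable cases with $s>0$. The mean of $x_i$ at fixed $E_i,\xi_i$ is then
$u_{ix}E_i(1+\xi_i\sinh^2\rho)/\cosh^2\rho$. By Eq.~(\ref{prod}) the covariances
of $s$ with $E_i$ and with $E_i\xi_i$ are $\frac{\varepsilon}{4}{\rm Var}(E)$
and $\frac{\varepsilon}{2}{\rm Var}(E\xi)$. So at fixed $u_1,u_2$ the mean of
$\theta(s)(s-\bar s)(x_1+x_2-\varepsilon U)$ is
\begin{equation}
\frac{U}{2\cosh^4\rho}\Big[\frac{\varepsilon}{4}{\rm Var}(E)
+\frac{\varepsilon}{2}\sinh^2\!\rho\;{\rm Var}(E\xi)\Big]\ge0 .
\end{equation}
Multiplying by $U$ and averaging gives $\av{I_1I_2}\ge0$, which proves
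Eq.~(\ref{err}).

The decay enters the bound only through the relative width of $F$. At given
velocities and $\lambda$ the precision does not deteriorate as the LSP mass
approaches $M$. For illustration take $P=M/2$ and
$\av{k_x^2}=\av{k_y^2}=1/4$, where $k=(u_1-u_2)/2$. Then
$\av{u_{1x}^2+u_{2x}^2}=5/8$, and $f\ge2/5$ by Jensen's inequality. We find
\begin{equation}
\frac{\delta M}{M}\le\frac{2.0}{\sqrt N}\quad(\lambda=4/3),\qquad
\frac{\delta M}{M}\le\frac{2.9}{\sqrt N}\quad(\lambda=2).
\end{equation}
The first value is for a two-body decay. The second is for any spectrum whose
standard deviation is $1/\sqrt2$ of its mean. These numbers refer to signal
events with this recoil and to an ideal detector.

We now turn to cuts on the tags, which spoil Eqs.~(\ref{slope}) and
(\ref{mom}). We replace these equations by an identity that contains an
arbitrary function, in the spirit of Stein's identity in statistics
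\cite{Stein}. The function can then be chosen to vanish outside the acceptance.
Let $\psi(p)$ be a smooth function on the forward light cone, extended smoothly
off the cone. With the metric $(+,-,-,-)$, $\partial^\mu=\partial/\partial p_\mu$
and $D=p\cdot\partial$, define
\begin{equation}
\begin{gathered}
W\psi=(D+1)^2\psi,\qquad K^\mu\psi=\tfrac12\,p^\mu(D+1)(D+2)\psi,\\
L^\mu\psi=(D+1)\partial^\mu\psi-\tfrac12\,p^\mu\,\Box\psi .
\end{gathered}
\label{ops}
\end{equation}
The operator $L^\mu$ is the interior derivative on the cone of Bargmann and
Todorov \cite{BT}. It does not depend on the extension of $\psi$. Indeed, two
extensions differ by $p^2g$, and at $p^2=0$ we have
$(D+1)\partial^\mu(p^2g)=2p^\mu(D+2)g$ and $\Box(p^2g)=4(D+2)g$, so that
$L^\mu(p^2g)=0$. The operators $W$ and $K^\mu$ differentiate only along the cone.

Let a bar denote the average over the decay direction at fixed $u$ and $E$. We
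claim that for every $\psi$
\begin{equation}
\overline{K^\mu\psi}+E^2\,\overline{L^\mu\psi}=E\,u^\mu\,\overline{W\psi}.
\label{id}
\end{equation}
The equation is covariant, so it suffices to check it in the rest frame. There we
take the extension of $\psi$ independent of $p^0$, which gives
\begin{equation}
L^0\psi=\tfrac12E\,\nabla^2\psi,\qquad
\vec L\psi=-(D+1)\vec\nabla\psi+\tfrac12\,\vec p\;\nabla^2\psi .
\end{equation}
Put $h_0(E)=\overline{\psi}$ and $\vec h(E)=\overline{\vec n\,\psi}$. On these
functions $D=E\,d/dE$. The Laplacian in the partial waves $l=0,1$ and the
divergence theorem give
\begin{equation}
\overline{\nabla^2\psi}=\frac{D(D+1)h_0}{E^2},\quad
\overline{\vec n\,\nabla^2\psi}=\frac{(D-1)(D+2)\vec h}{E^2},\quad
\overline{\vec\nabla\psi}=\frac{(D+2)\vec h}{E}.
\end{equation}
Since $(D+1)E^{-1}=E^{-1}D$, we obtain
\begin{equation}
\begin{aligned}
E^2\,\overline{L^0\psi}&=\tfrac12E\,D(D+1)h_0, &
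\overline{K^0\psi}&=\tfrac12E\,(D+1)(D+2)h_0,\\
E^2\,\overline{\vec L\psi}&=-\tfrac12E\,(D+1)(D+2)\vec h,\quad &
\overline{\vec K\psi}&=\tfrac12E\,(D+1)(D+2)\vec h .
\end{aligned}
\end{equation}
The spatial components cancel, and the time components add up to
$E(D+1)^2h_0=E\,\overline{W\psi}$. This proves Eq.~(\ref{id}). By approximation
it also holds for twice continuously differentiable $\psi$.

The unmeasured velocity enters Eq.~(\ref{id}) linearly, so it can be eliminated
with Eq.~(\ref{cons}). For a weight $\Psi(p_1,p_2,P)$ and $\alpha=x,y$ define
the event averages
\begin{equation}
\begin{gathered}
{\cal K}^\alpha=\av{(K_1^\alpha W_2+W_1K_2^\alpha)\Psi},\qquad
{\cal L}^\alpha=\av{(L_1^\alpha W_2+W_1L_2^\alpha)\Psi},\\
{\cal W}=\av{P\,W_1W_2\Psi},
\end{gathered}
\label{avs}
\end{equation}
where an operator with index $i$ acts on $p_i$. We take $\Psi$ twice
continuously differentiable in each momentum, with bounded integrands in
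Eq.~(\ref{avs}). The operators are local and contain no masses. If $\Psi$ is
supported inside the acceptance, rejected events contribute nothing. The ratios
\begin{equation}
q=-\frac{{\cal K}^y}{{\cal L}^y},\qquad
r=\frac{{\cal K}^x+q\,{\cal L}^x}{{\cal W}}
\label{qr}
\end{equation}
are then computed from the selected events alone. A known efficiency that is
nonzero on the support of $\Psi$ can be divided out event by event.

For a two-body decay $E_1=E_2=\varepsilon=(M^2-m^2)/2M$. Fix $u_1,u_2$, and
hence $P$ and the axes. Apply Eq.~(\ref{id}) in $p_1$ to $W_2\Psi$ and average
over $p_2$. Then apply it in $p_2$ to $W_1\Psi$ and average over $p_1$. The sum
of the right-hand sides is $\varepsilon(u_1^\alpha+u_2^\alpha)$ times the mean of
$W_1W_2\Psi$. Using Eq.~(\ref{cons}) and averaging over the production, we get
the sum rules
\begin{equation}
{\cal K}^y+\varepsilon^2{\cal L}^y=0,\qquad
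{\cal K}^x+\varepsilon^2{\cal L}^x=\frac{\varepsilon}{M}\,{\cal W}.
\label{sr}
\end{equation}
If ${\cal K}^y\ne0$ and ${\cal W}\ne0$, then ${\cal L}^y\neq0$,
$q=\varepsilon^2$ and $r=\varepsilon/M$. Therefore
\begin{equation}
\boxed{\;M=\frac{\sqrt q}{r},\qquad m=M\sqrt{1-2r}\;}
\label{twobody}
\end{equation}

To complete the result C we need a weight with nonzero ${\cal K}^y$ and
${\cal W}$. Take
\begin{equation}
\Psi=w(P)\,\psi(p_1)\psi(p_2),\qquad \psi=v(y)\chi(\eta),\qquad
v=(y-y_0)^n\,\theta(y-y_0),
\label{wt}
\end{equation}
with $n\ge2$, $y_0\ge0$, a bounded $w\ge0$, and a smooth $\chi\ge0$ supported in
$|\eta|<\eta_0$. The case $n=2$ follows from $n>2$ by dominated convergence. In
a two-body event the $y$ component of the missing momentum is $-(y_1+y_2)$. So
all events that contribute satisfy
\begin{equation}
p_{T,i}>y_0,\qquad |\eta_i|<\eta_0,\qquad E_T^{miss}>2y_0,\qquad M_{eff}>4y_0 ,
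\end{equation}
and cuts of this form have no effect on Eq.~(\ref{twobody}). To evaluate the
operators, extend $\psi$ independently of $\tau=(p_0^2-p_z^2)^{1/2}$. Then
$\Box\psi=-v''\chi-v\chi''/\tau^2$, with $\tau=p_T$ on the cone, and
\begin{equation}
\begin{aligned}
W\psi&=(y^2v''+3yv'+v)\chi,\\
K^\alpha\psi&=\tfrac12\,p^\alpha\,(y^2v''+4yv'+2v)\chi,\\
L^x\psi&=\tfrac12\,x\,(v''\chi+v\chi''/p_T^2),\\
L^y\psi&=\tfrac12\,y\,(v''\chi+v\chi''/p_T^2)-(yv''+v')\chi .
\end{aligned}
\end{equation}
Since $v,v',v''\ge0$, we have $W\psi\ge\psi$ and $K^y\psi\ge y\psi\ge0$. Hence
${\cal K}^y>0$ and ${\cal W}>0$ whenever $\Psi>0$ on a nonzero fraction of the
signal. This completes the proof of C. By Eq.~(\ref{prod}), the last condition
requires $y_0<\varepsilon$. For harder cuts Eq.~(\ref{sr}) still holds with other
weights, but the denominators must then be checked in the data.

For the result D let $F$ be arbitrary, and let $\Psi$ be homogeneous of degree
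$n$ in each of $p_1,p_2$. Such a weight can respect any cuts on the directions of
the tags and on $P$. At a fixed direction in the rest frame, $p_i$ is
proportional to $E_i$. The operators $K_i$, $W_i$ and $L_i$ change the degree in
$p_i$ by $+1$, $0$ and $-1$. Denote by a hat the averages (\ref{avs}) for the
same velocities and $E_1=E_2=1$. Then
\begin{equation}
{\cal K}^\alpha=\mu_{n+1}\mu_n\,\hat{\cal K}^\alpha,\qquad
{\cal L}^\alpha=\mu_{n-1}\mu_n\,\hat{\cal L}^\alpha,\qquad
{\cal W}=\mu_n^2\,\hat{\cal W}.
\end{equation}
The hatted averages obey Eq.~(\ref{sr}) with $\varepsilon=1$, since its derivation
used only that $E_1=E_2$ is fixed. If ${\cal K}^y$ and ${\cal W}$ are nonzero,
the ratios (\ref{qr}) are therefore
\begin{equation}
q_n=\frac{\mu_{n+1}}{\mu_{n-1}},\qquad r_n=\frac{\mu_{n+1}}{M\mu_n}.
\end{equation}
The unknown moments cancel between two successive degrees:
\begin{equation}
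\boxed{\;M^2=\frac{q_n}{r_n\,r_{n-1}}\;}
\label{anydecay}
\end{equation}
For the weights (\ref{wt}) with $y_0=0$ and degrees $n$ and $n-1$, where
$n\ge3$, the positivity argument given above applies unchanged. This proves D.
The estimates in C and D are also smooth functions of means of bounded
variables, so their errors fall as $1/\sqrt N$. We have not computed the
coefficients, which depend on the weight.

The results have the following limitations. The two tags must come from different
parents, although one need not know which is which. For
$\tilde g\to q\bar q\tilde\chi^0_1$ the jets must therefore be divided between
the two gluinos. The recoil system must be separated from the decay products, as
in the boundary methods. Parents of unequal masses, such as $\tilde q\tilde g$
pairs, are not covered. For unknown $F$ a threshold on the $p_T$ of the tags is
not treated exactly; with the weights (\ref{wt}) at $y_0=0$, an event with a soft
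tag contributes $O(p_T^{\,n-1})$ to the averages of degree $n$. Backgrounds can
be subtracted linearly from each sum over events, but they must be known. Wide
angle radiation in the decay process that is not assigned to its parent, the
resolution in $P$, and the precision reachable in a real detector need a
simulation. We make no new claim about the discovery reach.

In conclusion, the dependence on the LSP mass and on the decay chains that
prevents a mass measurement with $M_{eff}$ cancels exactly in Eq.~(\ref{main}).
Under the stated assumption, two tags and the recoil determine the sparticle mass
for any pattern of lighter sparticle masses, with an error that falls as
$1/\sqrt N$. For direct decays to the LSP, Eq.~(\ref{twobody}) gives both masses
from the events that pass the cuts, without a model of the production.

\end{document}
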